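# Calculations of the Local Density of States for Some Non-Separable Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

The convolution technique for local densities of states (LDOSs) is extended to non-separable three-dimensional crystals, and for the bulk the result is evaluated exactly. For arbitrary mirror-symmetric hopping to the 26 surrounding sites, the Green function is the reciprocal of the limit of an explicit five-term mean iteration, started from the energies at the corners of the zone. The formula holds at every energy and converges quadratically. It covers the simple cubic crystal with first, second and third neighbours, and also the body-centred one with first and second neighbours. The means of Gauss and Borchardt are special cases.

PACS 71.20.-b, 71.15.-m, 02.30.Gp

## 1 Introduction

Losev and Vlaev [1], continuing [2], obtain the LDOS of a tight-binding crystal by convolving the LDOSs of its lower-dimensional parts. Their method needs an additive Hamiltonian, and they leave the inclusion of second neighbours as a suggestion.

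Exact results in three dimensions are mostly confined to nearest neighbours. Watson's band-edge values for the cubic lattices [3] have been extended to all energies and to some uniaxial anisotropies [4–6], and the hyperkagome lattice was solved recently [7]. For general couplings to farther neighbours, the results known to us are quadratures of elliptic integrals in the manner of [8], multiple series [9] and numerical schemes [10].

In two dimensions the Green function is given by Gauss's arithmetic-geometric mean. The closest work towards a three-dimensional counterpart comes from geometry. Matsumoto and Terasoma [11] study the four-parameter family of double planes branched along six lines. They express Borchardt's four-term mean [12], and a second four-term mean, through periods of this family. Each mean reaches only a three-parameter subfamily.

Here we remove the separability assumption in three dimensions and evaluate the bulk Green function for seven independent couplings. The mean that does this reaches the whole four-parameter family. To our knowledge both the mean and the evaluation are new.

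## 2 Model and Method

The general one-band Hamiltonian with hopping to the 26 surrounding sites and three mirror planes has the dispersion

$$\varepsilon(k)=\sum_{a,b,c\in\{0,1\}}h_{abc}\cos^a k_1\,\cos^b k_2\,\cos^c k_3 ,\tag{1}$$

with real $h_{abc}$. Its Green function and LDOS are

$$G(z)=\frac1{\pi^3}\int_{[0,\pi]^3}\frac{d^3k}{z-\varepsilon(k)},\qquad \rho(E)=-\frac1\pi\,\mathrm{Im}\,G(E+i0).\tag{2}$$

Put $T_{abc}=z-\varepsilon(\pi a,\pi b,\pi c)$, and let $t_{abc}$ be its principal square root. The initial state $X_0=(A,B,C,D,S)$ is

$$\begin{gathered}A=t_{000}t_{111},\quad B=t_{100}t_{011},\quad C=t_{010}t_{101},\quad D=t_{001}t_{110},\\ S=t_{000}t_{011}t_{101}t_{110}+t_{111}t_{100}t_{010}t_{001}.\end{gathered}\tag{3}$$

With $P_1=AB+CD$, $P_2=AC+BD$ and $P_3=AD+BC$, one step $X\mapsto X'$ of the iteration is

$$\begin{gathered}A'=\tfrac14(A+B+C+D),\\ B'=\tfrac12\sqrt{P_1+S},\qquad C'=\tfrac12\sqrt{P_2+S},\qquad D'=\tfrac12\sqrt{P_3+S},\\ S'=\sqrt{\tfrac12A'^2S+\tfrac1{16}\left(P_1P_2+P_1P_3+P_2P_3+S^2\right)+2A'B'C'D'} .\end{gathered}\tag{4}$$

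We write $X_n$ for the state after $n$ steps.

**Theorem.** *Let $\mathrm{Im}\,z\ge0$. Take a ray from $z$ into the upper half-plane on which no radicand of the iteration vanishes, except possibly at $z$ itself. All but countably many directions qualify. Choose the roots continuously along the ray, with $B_n,C_n,D_n\sim z$ and $S_n\sim2z^2$ at its far end. Then $A_n,B_n,C_n,D_n$ have a common limit $M(z)$, and*

$$G(z)=\frac1{M(z)},\qquad \rho(E)=-\frac1\pi\,\mathrm{Im}\,\frac1{M(E)}.\tag{5}$$

*For real $z$, $G(z)$ means $G(z+i0)$, and $M$ vanishes exactly where this is infinite. Wherever $M\neq0$ the convergence is quadratic. At or above the top of the band one may use the real half-line as the ray, and then all roots are non-negative.*

We first show what becomes of the convolution of [1], and then prove the theorem.

### Convolution without separability

Let $H_1,H_2,H_3$ be one-dimensional Hamiltonians with absolutely continuous LDOSs $\rho_i$, and let $H=\sum h_{abc}H_1^a\otimes H_2^b\otimes H_3^c$. As usual for direct products (compare [13]),

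$$\rho(E)=\int\delta(F)\prod_i\rho_i(e_i)\,de_i,\qquad F=E-\sum h_{abc}\,e_1^ae_2^be_3^c .$$

Suppose that $F$ is irreducible and involves all three variables. Then it has a real zero $e^0$ at which all $g_i=\partial F/\partial e_i$ are non-zero. In the variables $y_i=g_i(e_i-e_i^0)$,

$$F=y_1+y_2+y_3+\sum_{i<j}\gamma_{ij}y_iy_j+\gamma\, y_1y_2y_3 .$$

Solve the three equations $\lambda_i+\lambda_j=-\gamma_{ij}$ and put $y_i=x_i/(1+\lambda_ix_i)$. This gives a normal form of the classical kind for $2\times2\times2$ arrays [14]:

$$F\prod_i(1+\lambda_ix_i)=x_1+x_2+x_3+\kappa x_1x_2x_3,\qquad \kappa=\gamma-\sum_{i<j}\lambda_i\lambda_j .$$

The constant-energy surface is therefore $x_3=-(x_1\oplus x_2)$, where $x\oplus x'=(x+x')/(1+\kappa xx')$ is a commutative group law. Its invariant measure is $dx/\omega(x)$, with $\omega(x)=|1-\kappa x^2|$.

Integration over $x_3$ produces the factor $|1+\kappa x_1x_2|^{-1}$. On the surface this equals $[\omega(x_3)/(\omega(x_1)\omega(x_2))]^{1/2}$. Hence

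$$\begin{gathered}\rho(E)=\iint f_1(x_1)\,f_2(x_2)\,f_3\bigl(-(x_1\oplus x_2)\bigr)\,\frac{dx_1}{\omega(x_1)}\frac{dx_2}{\omega(x_2)},\\ f_i(x)=\frac{\sqrt{\omega(x)}}{|g_i(1+\lambda_ix)|}\;\rho_i\!\left(e_i^0+\frac{x}{g_i(1+\lambda_ix)}\right).\end{gathered}\tag{6}$$

So the LDOS is still a convolution of three one-dimensional curves, but the curves and the addition law depend on $E$. For an additive Hamiltonian $\lambda_i=\kappa=0$, and (6) is the formula of [1].

### Reduction to a double integral

For $P,Q>0$ define

$$L(P,Q)=\frac1\pi\int_0^\infty\frac{dy}{\sqrt{y(1+y)(P+Qy)}} .$$

This function is symmetric and homogeneous of degree $-1/2$. Rescaling $y$ gives, for positive coefficients,

$$\frac1\pi\int_0^\infty\frac{dy}{\sqrt{y(a+by)(c+dy)}}=L(ad,bc).\tag{7}$$

For five positive arguments define

$$J(q_1,\nu_1,q_2,\nu_2,S)=\frac1{\pi^2}\int_0^\infty\!\!\int_0^\infty\frac{ds\,dy}{\sqrt{s\,y\,(1+y)\,(s^2+qs+\Pi)}},$$

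where $q=q_1+q_2y$ and $\Pi=(\nu_1-\nu_2y)^2+S^2y$.

The polynomial $\Pi$ is bounded above and below by positive multiples of $(1+y)^2$, so the integral converges. For the same reason, a small complex change of the arguments makes a uniformly small relative change in $s^2+qs+\Pi$. Thus $J$ is holomorphic near every positive point.

Let $Q_j(s)=p_j+q_js+r_js^2$, $j=1,2$, have positive coefficients. Inserting the definition of $L$ and replacing $s$ by $s/(r_1+r_2y)$, we get

$$\frac1\pi\int_0^\infty L(Q_1,Q_2)\frac{ds}{\sqrt s}=J\left(q_1,\sqrt{p_1r_1},\,q_2,\sqrt{p_2r_2},\,\sqrt{p_1r_2}+\sqrt{p_2r_1}\right).\tag{8}$$

Now take $z$ real and above the band, so that all $T_{abc}>0$. With $s_i=\tan^2(k_i/2)$, equation (2) becomes

$$G=\frac1{\pi^3}\int_{(0,\infty)^3}\frac{ds_1\,ds_2\,ds_3}{\sqrt{s_1s_2s_3}\;\sum T_{abc}\,s_1^as_2^bs_3^c}.$$

The $s_3$ integral is elementary, and the $s_2$ integral is (7). What remains is the left side of (8), with

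$$Q_1=(T_{000}+T_{100}s)(T_{011}+T_{111}s),\qquad Q_2=(T_{010}+T_{110}s)(T_{001}+T_{101}s).$$

Comparison with (3) gives

$$G=I(X_0),\qquad\text{where}\quad I(X)=J(A^2+B^2,\,AB,\,C^2+D^2,\,CD,\,S).\tag{9}$$

We call $(\mu,\mu,\mu,\mu,2\mu^2)$ the *diagonal state* of value $\mu$. For $\mu>0$ it comes from the constant array $T_{abc}=\mu$, so there $I=1/\mu$.

### Invariance of the integral

**Lemma 1.** *Put $u_\pm=q_1\pm2\nu_1$ and $v_\pm=q_2\pm2\nu_2$. For all positive arguments,*

$$J(q_1,\nu_1,q_2,\nu_2,S)=J\left(\frac{u_++v_+}4,\ \frac{\sqrt{u_+v_+}}4,\ \nu_1+\nu_2,\ \frac S2,\ \tilde S\right),\tag{10}$$

*where $\tilde S>0$ and $16\tilde S^2=(\sqrt{u_+v_+}+2S)^2-u_-v_-$.*

*Proof.* Since $u_+v_+>|u_-v_-|$, the new arguments are positive. Both sides are real-analytic, so it suffices to prove (10) on an open set.

Take $u_-,v_->0$ and a number $\theta>0$ such that

$$\sigma_0:=\max(\theta u_-,v_-)<\min(\theta u_+,v_+).$$

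Define $S$ by

$$4S^2=(u_+-v_-/\theta)(v_+-\theta u_-).$$

Because $S$ varies with $\theta$, the arguments so obtained fill a set with non-empty interior. For them,

$$q^2-4\Pi=(u_-+v_+y)(u_++v_-y)-4S^2y=(1/\theta+y)(\theta u_+u_-+v_+v_-y).$$

We make three substitutions.

The first is $\xi=s+q+\Pi/s$ at fixed $y$. This is Landen's substitution; for these surfaces it is the fibrewise two-isogeny studied in [15]. It is two-to-one, and $(s-\Pi/s)^2=(\xi-q)^2-4\Pi$. Hence

$$\int_0^\infty\frac{ds}{\sqrt{s(s^2+qs+\Pi)}}=2\int_{q+2\sqrt\Pi}^\infty\frac{d\xi}{\sqrt{\xi\,[(\xi-q)^2-4\Pi]}} .$$

The second is $\xi=(1/\theta+y)\sigma$. By the factorization above,

$$J=\frac2{\pi^2}\iint\frac{d\sigma\,dy}{\sqrt{\sigma\, y\,(1+y)\,R}},$$

$$R=\theta^{-1}(\sigma-\theta u_+)(\sigma-\theta u_-)+y(\sigma-v_+)(\sigma-v_-).$$

Here $\sigma$ runs above the larger root of $R$. Since $R<0$ just above $\sigma_0$, the region is $y>0$, $\sigma>\sigma_0$, $R>0$.

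The third is $y=w(\sigma-\theta u_-)/(\sigma-v_-)$ at fixed $\sigma$. Put

$$\sigma_1=\frac{v_-+\theta u_-w}{1+w},\qquad \sigma_2=\frac{u_++v_+w}{1/\theta+w},$$

so that $0<\sigma_1\le\sigma_0<\sigma_2$. Then

$$1+y=\frac{(1+w)(\sigma-\sigma_1)}{\sigma-v_-},\qquad R=(\sigma-\theta u_-)(1/\theta+w)(\sigma-\sigma_2).$$

The region becomes $w>0$, $\sigma>\sigma_2$, and

$$J=\frac2{\pi^2}\int_0^\infty\frac{dw}{\sqrt{w(1+w)(1/\theta+w)}}\int_{\sigma_2}^\infty\frac{d\sigma}{\sqrt{\sigma(\sigma-\sigma_1)(\sigma-\sigma_2)}} .$$

By (7) the inner integral is $\pi L(\sigma_2,\sigma_2-\sigma_1)$. The homogeneity of $L$ now turns $J$ into the left side of (8), in the variable $w$, with

$$\begin{aligned}4Q_1&=u_++(u_++v_+)w+v_+w^2,\\ 4Q_2&=(u_+-v_-/\theta)+4(\nu_1+\nu_2)w+(v_+-\theta u_-)w^2 .\end{aligned}$$

The first four arguments on the right of (8) are those of (10). Sixteen times the square of the fifth is

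$$u_+(v_+-\theta u_-)+v_+(u_+-v_-/\theta)+4S\sqrt{u_+v_+}=16\tilde S^2 .\qquad\square$$

We apply the lemma twice to $I(X)$, for a positive state $X$.

At first $u_\pm=(A\pm B)^2$ and $v_\pm=(C\pm D)^2$. Thus $\sqrt{u_+v_+}=P_2+P_3$ and $u_-v_-=(P_2-P_3)^2$, which gives $\tilde S=2C'D'$. The new values of $u_\pm$ and $v_\pm$ are

$$\tilde u_+=4A'^2,\quad \tilde u_-=\tfrac14(A+B-C-D)^2,\quad \tilde v_+=4B'^2,\quad\tilde v_-=P_1-S .$$

The second application gives the arguments $A'^2+B'^2$, $A'B'$, $C'^2+D'^2$, $C'D'$ and $S'$, where

$$S'^2=(A'B'+C'D')^2-\tfrac1{64}(A+B-C-D)^2(P_1-S).\tag{11}$$

Expanding with $(A+B-C-D)^2=16A'^2-4(P_2+P_3)$ shows that (11) is algebraically the same as the last line of (4). Therefore **$I(X')=I(X)$ for every positive state**.

### Convergence of the iteration

Let $\|X\|=\max(|A|,|B|,|C|,|D|,|S/2|^{1/2})$. The second part of the next lemma follows a pattern familiar from the complex Gauss mean [16].

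**Lemma 2.**

*(i) The non-zero diagonal states have an open neighbourhood $\mathcal U$ on which one choice of roots, the near choice, is holomorphic and maps $\mathcal U$ into itself. Its iterates converge quadratically to a diagonal state, whose value $\mu(X)$ is holomorphic and non-zero.*

*(ii) For arbitrary choices of roots, $\|X_n\|$ is non-increasing. Either it tends to zero, or from some step on $X_n\in\mathcal U$ and all choices are near.*

*Proof.* (i) For $A\ne0$ put

$$\eta(X)=\max\left(|B-A|,|C-A|,|D-A|,|S-P_1|^{1/2}\right)/|A| .$$

This vanishes exactly on the diagonal. For small $\eta$ take $B',C',D'$ close to $A$ and $S'$ close to $2A^2$. From (4),

$$\begin{gathered}16(A'^2-B'^2)=2(A-B)^2+2(C-D)^2-(A+B-C-D)^2+4(P_1-S),\\ 4(B'^2-C'^2)=(A-D)(B-C),\qquad 4(B'^2-D'^2)=(A-C)(B-D).\end{gathered}$$

So $B'-A'$, $C'-A'$ and $D'-A'$ are $O(\eta^2|A|)$. By (11), $S'-P_1'=O(\eta^4|A|^2)$. Hence $\eta(X')\le K\eta(X)^2$ with an absolute constant $K$, while $A'/A=1+O(\eta)$. We take $\mathcal U=\{\eta<\eta_0\}$ with $\eta_0$ small. The convergence is locally uniform, so $\mu$ is holomorphic.

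(ii) The triangle inequality in (4) gives $\|X'\|\le\|X\|$. If both norms equal $N>0$, then $|A|=|B|=|C|=|D|=N$. Indeed:

- if $|A'|=N$, this is clear;
- $|B'|=N$ requires $|AB|=|CD|=N^2$, and similarly for $C'$ and $D'$;
- $|S'|=2N^2$ requires $|A'|=N$.

Suppose now that $\|X_n\|\to N>0$, and let $Y$ be any limit point of the sequence. Along a subsequence the next two states also converge. Their limits are successive steps $Y'$, $Y''$ from $Y$, all three of norm $N$.

By the observation above, the first four entries of $Y'$ have modulus $N$. For $Y=(A,B,C,D,S)$, the equality $|A'|=N$ forces $A=B=C=D$. Then $|B'|=N$ forces $S=2A^2$.

Every limit point is thus diagonal, so $\eta(X_n)\to0$ and $A_{n+1}/A_n\to1$. The choices are therefore eventually near. $\square$

For a positive state in $\mathcal U$ the near roots are the positive ones. The invariance and continuity of $I$ then give

$$I(X)=1/\mu(X).\tag{12}$$

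### Continuation into the band

For large $|z|$ the state $X_0(z)$ continues to a single-valued holomorphic function with values in $\mathcal U$. By (9) and (12), $\mu(X_0)\,G=1$ for large real $z$, and hence for all large $|z|$.

Each radicand is an algebraic function of $z$ which is not identically zero, so its branches have finitely many zeros. The zeros of all the radicands form a countable set, and all but countably many rays avoid it.

Parametrize such a ray by $\tau\ge0$, with $\tau=0$ at its endpoint. Each $X_n(\tau)$ is real-analytic for $\tau>0$ and continuous at $\tau=0$. By Lemma 2 the common limit $M(\tau)$ exists, and $|M(\tau)|=\inf_n\|X_n(\tau)\|$.

Suppose first that $M(\tau_0)\neq0$. Then for some $n$ we have $X_n(\tau_0)\in\mathcal U$, and all later choices at $\tau_0$ are near. By continuity $X_n(\tau)\in\mathcal U$ on an interval around $\tau_0$. On that interval the continued roots and the near roots are continuous and non-zero, and they agree at $\tau_0$. By induction they agree throughout, at every later step. Thus $M=\mu(X_n)$ near $\tau_0$. In particular $M$ is continuous there, and real-analytic if $\tau_0>0$.

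Suppose next that $M(\tau_0)=0$. Then $M$ is again continuous at $\tau_0$, because $|M|$ is an infimum of continuous functions.

Let $\tau_0$ be the least number such that $MG=1$ on $(\tau_0,\infty)$. If $\tau_0>0$, continuity gives $M(\tau_0)G(\tau_0)=1$. Then $M(\tau_0)\ne0$, so both factors are real-analytic near $\tau_0$ and the identity extends past it. This is a contradiction. Hence $\tau_0=0$, and $M(0)$ is the limit of $1/G$ along the ray.

For a non-real endpoint this proves (5). For a real endpoint, note that $1/G$ maps the upper half-plane into itself. By Lindelöf's theorem its limit along the ray equals its vertical limit. The same argument applies to the real half-line above the band, where all radicands are positive; at the band top the limit follows by monotone convergence. The theorem is proved. $\square$

When $M(z)\ne0$, only finitely many steps need continuation. Suppose that $A,B,C,D$ and a value of $\sqrt{S/2}$ lie in a sector of opening less than $\pi/4$. The radicands in (4) are positive combinations of monomials of degree two or four. They are therefore non-zero, and exactly one choice of roots keeps the five numbers in the sector. Once this condition holds along the whole ray, it fixes all later signs. Compactness of $0\le\tau\le\infty$ and the argument above show that this stage is reached.

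## 3 Results and Discussion

**The cubic crystal with three shells of neighbours.** Let

$$\varepsilon=2\beta_1\sum_i\cos k_i+4\beta_2\sum_{i<j}\cos k_i\cos k_j+8\beta_3\cos k_1\cos k_2\cos k_3 .$$

The corner energies are

$$\varepsilon_{\Gamma,R}=12\beta_2\pm(6\beta_1+8\beta_3),\qquad \varepsilon_{X,M}=-4\beta_2\pm(2\beta_1-8\beta_3).$$

Write $t_\Gamma=\sqrt{z-\varepsilon_\Gamma}$, and so on. Since $B=C=D$, only three terms remain:

$$A_0=t_\Gamma t_R,\qquad B_0=t_Xt_M,\qquad S_0=t_\Gamma t_M^3+t_Rt_X^3,$$

$$\begin{gathered}A'=\tfrac14(A+3B),\qquad B'=\tfrac12\sqrt{AB+B^2+S},\\ S'^2=\tfrac12A'^2S+\tfrac1{16}\left[3(AB+B^2)^2+S^2\right]+2A'B'^3 .\end{gathered}$$

This gives the LDOS for all $\beta_1,\beta_2,\beta_3$. Keeping a single coupling gives the simple, face-centred or body-centred cubic lattice, so Watson's three integrals are values of one mean.

For example, take $\beta_1=\beta_2=0$ and $8\beta_3=z=1$. The successive states $(A,B,S)$ are

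$$(0,0,4),\qquad(0,1,1),\qquad\left(\tfrac34,\ \tfrac1{\sqrt2},\ \tfrac{3+2\sqrt2}{4\sqrt2}\right).$$

Two more steps by hand give $1/A_4\approx1.39320$, to be compared with Watson's $\Gamma(1/4)^4/4\pi^3=1.39320\ldots$

**The body-centred crystal with second neighbours.** The dispersion

$$\varepsilon=8\beta_1\cos k_1\cos k_2\cos k_3+2\beta_2\sum_i\cos2k_i$$

is not of the form (1). Its Green function is the two-parameter Watson integral which appears in [7] along one curve of parameters. It can be evaluated for all parameters.

At fixed $k_1$, $\varepsilon$ is affine in each of $\cos(k_2+k_3)$ and $\cos(k_2-k_3)$, so (7) applies to these two angles. With $s=\tan^2k_1$ we reach (8), where

$$Q_1=[z-6\beta_2+(z-2\beta_2)s]^2-64\beta_1^2(1+s),\qquad Q_2=[z+2\beta_2+(z+6\beta_2)s]^2 .$$

Put $W=\sqrt{(z-6\beta_2)^2-64\beta_1^2}$. The initial state is given by

$$\begin{gathered}AB=(z-2\beta_2)W,\qquad (A+B)^2=2(z-2\beta_2)(z-6\beta_2+W)-64\beta_1^2,\\ C=D=\sqrt{(z+2\beta_2)(z+6\beta_2)},\qquad S=(z+6\beta_2)W+z^2-4\beta_2^2,\end{gathered}$$

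with $W,C\sim z$ and $A+B\sim2z$ at infinity. Because $C=D$, the first step involves $A$ and $B$ only through $A+B$ and $AB$.

Both sides of (12) are holomorphic near the positive diagonal, so (12) also holds when $A$ and $B$ are complex. The continuation argument then applies unchanged, and (5) holds for this crystal too.

**The classical means.** If $\varepsilon$ does not depend on $k_1$, then $A=B$, $C=D$ and $S=2AC$. In this case (4) is Gauss's iteration.

For the face-centred crystal with three unequal couplings, $\varepsilon=\sum_{i<j}\beta_{ij}\cos k_i\cos k_j$, the numbers $A,B,C,D$ are the four distinct $T_{abc}$, and $S=2\sqrt A\sqrt B\sqrt C\sqrt D$. Then

$$B'=\tfrac12\left(\sqrt A\sqrt B+\sqrt C\sqrt D\right),$$

and likewise for $C'$ and $D'$. Direct expansion gives

$$8(A'B'-C'D')=(A+B-C-D)\left(\sqrt A\sqrt B-\sqrt C\sqrt D\right),$$

so (11) becomes $S'^2=4A'B'C'D'$. The relation between $S$ and the other four terms therefore persists, and (4) is Borchardt's iteration. Here principal roots keep all four terms in the upper half-plane, so no continuation is needed.

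**The six-line period.** The function $F_S$ of [11], with all exponents equal to $1/2$, is

$$F_S=\frac1{\pi^2}\int_0^1\!\!\int_0^1\frac{ds_1\,ds_2}{\sqrt{s_1(1-s_1)s_2(1-s_2)(1-z_1s_1-z_2s_2)(1-z_3s_1-z_4s_2)}} .$$

Take $T_{ab0}=1-az_1-bz_2$ and $T_{ab1}=1-az_3-bz_4$. Integrating (2) over $k_3$ and putting $s_i=\sin^2(k_i/2)$ gives $G=F_S$. Thus $F_S=1/M$ whenever these eight numbers are positive, with no relation imposed on the four variables.

**Semi-infinite crystals.** Cutting the crystal (1) along a coordinate plane replaces $H_3$ by a half-chain. The LDOS of any layer then follows from (6), with $\rho_3$ the LDOS of the corresponding atom of the half-chain. This extends the slab calculation of [1] to second and third neighbours.

The method has limitations. The mean gives the on-site bulk Green function only. It does not cover general hopping beyond the 26 surrounding sites, or inseparable blocks of dimension above three. Inside the band the first few signs are in general fixed by continuation, and we have not proved a rule that uses the single energy $E$ alone.

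## Conclusion

In three dimensions the convolution technique survives the loss of separability, provided that ordinary addition is replaced by an energy-dependent group law. For the bulk crystal the integrals can be dispensed with altogether. Eight corner energies determine five numbers, and the limit of their iteration is the reciprocal Green function. At a fixed energy where that function is finite, $p$ digits require $O(\log p)$ steps, as for Gauss's mean in two dimensions.
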